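\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30truemm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Wick#1{\mathord{{:}{#1}{:}}}
\def\scal#1{\langle #1\rangle}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\D{\mathcal{D}}
\def\CT{\mathcal{T}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}

\begin{document}

\title[Singularity via the zero-one law]{Singularity of solutions to singular SPDEs\\ via the zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hairer, Kusuoka and Nagoji on the mutual singularity of the fixed-time laws of a singular SPDE and of its linearisation. Kolmogorov's zero-one law reduces the problem to the computation of one expectation, and the only upper bound needed on the first Picard iterate is a second moment estimate. The borderline case needs no separate argument, and the assumption on the remainder is slightly weakened.
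\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof of the main theorem of Hairer, Kusuoka and Nagoji \cite[Theorem~3.9]{HKN24}, in its whole range of parameters. The theorem concerns the equations
\begin{equation}\label{e:SPDE}
\partial_t u+\scal{\nabla}^\sigma u+F(u)=\scal{\nabla}^m\eta\;,\qquad
F(u)=\scal{\nabla}^{n_0}\prod_{i=1}^k\scal{\nabla}^{n_i}u\;,
\end{equation}
on the torus $\T^d$, driven by a space-time white noise $\eta$. Suppose that at some time $t>0$ the renormalised solution has the form $u=Z-Y+v$, where $Z$ solves the linear equation, $Y$ is the first Picard correction, and $v$ is smoother than $Y$. The theorem says that if the gain in regularity $\rho>0$ from $Z$ to $Y$ is at most $\frac d2$, then $u(t)$ and $Z(t)$ have mutually singular laws.

The basic example is the $\Phi^4_3$-measure. Its singularity with respect to the free field was shown in a note of Hairer \cite{Hai17}, on which \cite{HKN24} builds, and by Barashkov and Gubinelli \cite{BG21}. Hartree and fractional variants were treated by variational methods in \cite{Bri22,OOT24,LTW23}. Related singularity statements have since been proved for smooth translates of the $\Phi^4_3$-measure \cite[Appendix~B.1]{FP26} and for the deterministic Navier--Stokes flow \cite{NT26}. For the general equation \eqref{e:SPDE}, we know of no earlier proof other than the original one.

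That proof evaluates a Wick polynomial of degree $k+1$ on a frequency truncation of $\scal{\nabla}^\alpha u$ and expands it in $Z$, $Y$ and $v$. The decisive term is the product of $Y$ with a $k$th Wick power of $Z$. Its mean diverges, and most of the work goes into showing that it concentrates around this mean. This takes a chaos expansion up to order $2k$ and estimates on multiple convolution sums, see \cite[Lemma~3.13 and Appendix~C]{HKN24}. The other terms are handled by hypercontractivity and product estimates in Besov spaces. The cases $\rho<\frac d2$ and $\rho=\frac d2$ use different values of $\alpha$, different events and different bounds.

We make two changes. First, we replace the polynomial by the spatial average of $e^{\ii\phi_N}$, where $\phi_N$ is the normalised part of the field at frequencies of order $N$. The function $x\mapsto e^{\ii x}$ has bounded derivatives, so $L^2$ bounds control all errors. It also has a component in every Wiener chaos, so it detects $Y$ whatever the value of $k$. Rescaling and averaging over a geometric sequence of $N$, we obtain from the law of large numbers a set $B$ with $\P(Z(t)\in B)=1$.

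Second, we prove no concentration estimate involving $Y$. The set $B$ is unchanged by perturbations which are smoother than $Y$, and any finite set of Fourier modes of the noise contributes only such a perturbation to $u(t)$. Consequently,
\begin{equation}\label{e:idea}
\text{\it up to a null set, $\{u(t)\in B\}$ is a tail event for the Fourier modes of the noise.}
\end{equation}
It is therefore enough to exclude that this event has probability one, and for that a first moment suffices.

Several ingredients come from earlier work. The setting is that of \cite{Hai17,HKN24}, and so is the insight that singularity is caused by the correlation of $Y$ with a $k$th Wick power of $Z$. Our Lemma~\ref{lem:kappa} is a single-scale version of the lower bound on this correlation in \cite{HKN24}, and is proved by the same counting. The second moment computation for $Y$ is standard, see e.g.\ \cite{CC18}. Accumulating small discrepancies over independent blocks, and the resulting dichotomy, go back to Kakutani's theorem on product measures \cite{Kak48}. Garban and Kupiainen \cite{GK25} detect singularity scale by scale in hierarchical models. A trigonometric observable was used by Gubinelli and Meyer \cite[Section~6]{GM24} for the sine-Gordon model, where it is the interaction itself. What we add is the use of a bounded single-scale observable for polynomial equations, together with \eqref{e:idea}.

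Section~\ref{sec:notations} fixes the notation. In Section~\ref{sec:main} we state the theorem, deduce it from three lemmas, and extend it to general Fourier multipliers. Section~\ref{sec:app} specialises it to the $\Phi^4$-models. The three lemmas are proved in Section~\ref{sec:lemmas}. The proofs of the theorems use no result of \cite{HKN24}, and the textbook facts on which they rely are stated in Appendix~\ref{app}.

\section{Notations}\label{sec:notations}

\begin{itemize}
\item The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the fixed parameters, and $a\simeq b$ means $a\lesssim b\lesssim a$.
\item The torus $\T^d=(\R/2\pi\Z)^d$ carries the normalised Lebesgue measure $dx$. We set $e_l(x)=e^{\ii l\cdot x}$ and write Fourier series as $f=\sum_{l\in\Z^d}\hat f(l)e_l$. The space of real distributions on $\T^d$ is $\D'$.
\item We set $\scal{l}=(1+|l|^2)^{1/2}$. The operators $\scal{\nabla}^\gamma$ and $P_N$ multiply $\hat f(l)$ by $\scal{l}^\gamma$ and by $\one_{|l|\le N}$ respectively.
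\item The Sobolev space $H^\gamma$ has norm $\|f\|_{H^\gamma}^2=\sum_l\scal{l}^{2\gamma}|\hat f(l)|^2$. It contains the H\"older--Besov space $\mathcal C^\beta=B^\beta_{\infty,\infty}(\T^d)$ whenever $\beta>\gamma$.
\item For $p=(p_1,\dots,p_k)\in(\Z^d)^k$, we set $\Sigma p=p_1+\dots+p_k$.
\item The Wick product of centred, jointly Gaussian variables is written $\Wick{f_1\cdots f_k}$, see Appendix~\ref{app}.
\end{itemize}

\section{Main result and its proof}\label{sec:main}

Fix integers $d,k\ge1$ and real numbers $\sigma\ge0$ and $m,n_0,\dots,n_k$. We use the exponents
\begin{equation}\label{e:exponents}
\begin{gathered}
r_1=\frac{\sigma-d}{2}-m\;,\qquad a_i=n_i-r_1\quad(1\le i\le k)\;,\qquad A=-\sum_{i=1}^k a_i\;,\\
r_2=A-n_0+\sigma\;,\qquad \rho=r_2-r_1=A+\frac{d+\sigma}{2}-(n_0-m)\;.
\end{gathered}
\end{equation}
Here $A$, $r_1$ and $r_2$ have the same meaning as in \cite{HKN24}, the last two being the regularities of $Z$ and $Y$. The following standing assumption is \cite[Assumptions~3.2 and~3.3]{HKN24}.

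\begin{assum}\label{ass:param}
The numbers $a_1,\dots,a_k$, $A+\frac{d+\sigma}{2}$ and $\rho$ are strictly positive.
\end{assum}

Let $Z$ be the stationary solution of $(\partial_t+\scal{\nabla}^\sigma)Z=\scal{\nabla}^m\eta$. It is a real centred Gaussian field whose Fourier modes are Ornstein--Uhlenbeck processes:
\begin{equation}\label{e:cov}
\E\bigl[\hat Z(s,l)\overline{\hat Z(s',l')}\bigr]
=c_0\,\one_{l=l'}\,\scal{l}^{-2r_1-d}\,e^{-|s-s'|\scal{l}^\sigma}\;,
\end{equation}
where $c_0>0$ depends on the normalisation of $\eta$. The modes attached to different pairs $\{l,-l\}$ are independent. We write $\CT_L$ for the $\sigma$-algebra generated by the $\hat Z(s,l)$ with $s\in\R$ and $|l|>L$. The first Picard correction $Y$ is the limit of
\[
Y^N(t)=\int_{-\infty}^t e^{-(t-s)\scal{\nabla}^\sigma}\scal{\nabla}^{n_0}\,
\Wick{\prod_{i=1}^k\scal{\nabla}^{n_i}P_NZ(s)}\;ds\;.
\]
The next lemma, like the two after it, is proved in Section~\ref{sec:lemmas}.

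\begin{lemm}\label{lem:Y}
For every $t$ and every $\gamma<r_2$, the sequence $Y^N(t)$ has a limit $Y(t)$ in $L^2(\Omega;H^\gamma)$. This limit has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The coefficients $\hat Y(t,l)$ are mutually orthogonal elements of the $k$th homogeneous Wiener chaos, and $\E|\hat Y(t,l)|^2\lesssim\scal{l}^{-2r_2-d}$.
\item For every $L\in\N$, there is a $\CT_L$-measurable random distribution $Y_{>L}(t)$ such that $Y(t)-Y_{>L}(t)\in H^{r_2}$ almost surely.
\end{enumerate}
\end{lemm}

As in \cite{HKN24}, the process $u$ enters only through its decomposition. It need not solve \eqref{e:SPDE} or be a function of the noise.

\begin{assum}\label{ass:v}
For some deterministic $t>0$, the remainder $v(t)=u(t)-Z(t)+Y(t)$ belongs to $H^{r_2}$ almost surely.
\end{assum}

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{ass:param} and~\ref{ass:v} hold and that $A+\frac\sigma2\le n_0-m$, that is, $\rho\le\frac d2$. Then the laws of $u(t)$ and $Z(t)$ are mutually singular.
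\end{thm}

\begin{rem}
In \cite[Theorem~3.9]{HKN24} one assumes that $v(t)\in\mathcal C^\beta$ for some $\beta>r_2$. Since $\mathcal C^\beta\subset H^{r_2}$, that theorem is contained in Theorem~\ref{thm:main}. When $\rho=\frac d2$, the space $H^{r_2}$ is exactly the Cameron--Martin space of $Z(t)$.
\end{rem}

We now construct the separating set. From here on, a field written without a time argument is evaluated at the time $t$ of Assumption~\ref{ass:v}. Set $K=2kd$, let $N$ range over the scales $N_j=K^j$ with $j\ge1$, and put
\[
\Lambda_N=\{l\in\Z^d\,:\,N/K<|l|\le N\}\;,\qquad \Pi_N=P_N-P_{N/K}\;.
\]
The shells $\Lambda_N$ are symmetric and pairwise disjoint. Consider the real trigonometric polynomials
\[
X_N=N^{r_1}\Pi_NZ\;,\qquad W_N=N^{r_2}\Pi_NY\;,\qquad C_N(x)=\E[X_N(x)X_N(0)]\;.
\]
We have $|\Lambda_N|\lesssim N^d$, and $\scal{l}\simeq N$ on $\Lambda_N$. Hence \eqref{e:cov} and Lemma~\ref{lem:Y}(i) give
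\begin{equation}\label{e:orderone}
C_N(0)\lesssim1\;,\qquad \E\|W_N\|_{L^2}^2\lesssim1\;.
\end{equation}
Our observable and the associated set are
\begin{align}
T_N(\phi)&=N^\rho\Bigl(\int_{\T^d}\exp\bigl(\ii N^{r_1}\Pi_N\phi(x)\bigr)\,dx-e^{-C_N(0)/2}\Bigr)\;,\label{e:T}\\
B&=\Bigl\{\phi\in\D'\,:\,\lim_{n\to\infty}\frac1n\sum_{j=1}^nT_{N_j}(\phi)=0\Bigr\}\;.\label{e:B}
\end{align}
Each $T_N$ is a continuous function of finitely many Fourier coefficients, so $B$ is measurable.

\begin{lemm}\label{lem:var}
We have $\E\, T_N(Z)=0$ and $\E|T_N(Z)|^2\lesssim N^{2\rho-d}$.
\end{lemm}

\begin{lemm}\label{lem:kappa}
The number $\kappa_N=\frac1{k!}\E\bigl[\Wick{X_N(x)^k}\,W_N(x)\bigr]$ does not depend on $x$, and $\inf_N\kappa_N>0$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\P(Z\in B)=1$ and $\P(u\in B)=0$.

\smallskip\noindent\emph{Step 1: $\P(Z\in B)=1$.}
The variables $T_{N_j}(Z)$ depend on disjoint symmetric sets of modes, so they are independent. By Lemma~\ref{lem:var} and $\rho\le\frac d2$, they are centred with bounded variances. The strong law of large numbers applies.

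\smallskip\noindent\emph{Step 2: $B$ is invariant under translation by $H^{r_2}$.}
Since $x\mapsto e^{\ii x}$ is $1$-Lipschitz, for $\phi\in\D'$ and real $h\in H^{r_2}$ we have
\[
|T_N(\phi+h)-T_N(\phi)|^2\le N^{2r_2}\|\Pi_Nh\|_{L^2}^2
\lesssim\sum_{l\in\Lambda_N}\scal{l}^{2r_2}|\hat h(l)|^2\longrightarrow0\;.
\]
Thus $\phi+h\in B$ if and only if $\phi\in B$. In particular, $\P(u\in B)=\P(E)$, where $E=\{Z-Y\in B\}$.

\smallskip\noindent\emph{Step 3: $\P(E)\in\{0,1\}$.}
For every $L$, both $P_LZ$ and $Y-Y_{>L}$ belong to $H^{r_2}$ almost surely, the latter by Lemma~\ref{lem:Y}(ii). By Step~2, the event $E$ therefore agrees up to a null set with
\[
E_L=\{Z-P_LZ-Y_{>L}\in B\}\in\CT_L\;.
\]
It then also agrees up to a null set with $\limsup_LE_L\in\bigcap_L\CT_L$, and Kolmogorov's zero-one law applies.

\smallskip\noindent\emph{Step 4: $\P(E)\neq1$.}
We have $N^{r_1}\Pi_N(Z-Y)=X_N-N^{-\rho}W_N$. The inequality $|e^{-\ii b}-1+\ii b|\le b^2/2$, valid for real $b$, gives
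\begin{equation}\label{e:Taylor}
\bigl|T_N(Z-Y)-T_N(Z)+\ii D_N\bigr|\le\tfrac12N^{-\rho}\|W_N\|_{L^2}^2\;,\qquad
D_N=\int_{\T^d}e^{\ii X_N}W_N\,dx\;.
\end{equation}
By \eqref{e:orderone} and $\rho>0$, the error in \eqref{e:Taylor} tends to $0$ in $L^1(\Omega)$.

Suppose that $\P(E)=1$. Together with Step~1 and \eqref{e:Taylor}, this shows that $\frac1n\sum_{j\le n}D_{N_j}\to0$ in probability. These averages are bounded in $L^2(\Omega)$ because $|D_N|\le\|W_N\|_{L^2}$, so their expectations tend to $0$ as well. On the other hand, $W_N(x)$ lies in the $k$th homogeneous chaos, so \eqref{e:exp} yields
\[
\E D_N=\ii^k\,e^{-C_N(0)/2}\,\kappa_N\;.
\]
By \eqref{e:orderone} and Lemma~\ref{lem:kappa}, the real numbers $\ii^{-k}\E D_N$ are bounded below by a positive constant. This is a contradiction, and we conclude that $\P(u\in B)=\P(E)=0$.
\end{proof}

\begin{rem}
Only Lemma~\ref{lem:kappa} uses the positivity of the symbols $\scal{l}^{n_i}$. Some input of this kind is necessary: as pointed out in \cite{HKN24}, the conclusion is false for the KPZ equation, whose symbols are odd.
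\end{rem}

The same proof covers general multipliers, for which the non-degeneracy becomes a hypothesis, as in \cite[Theorem~3.16]{HKN24}. Set
\[
c_N^\alpha=\E\bigl[\Wick{(\scal{\nabla}^\alpha P_NZ(x))^k}\,\scal{\nabla}^\alpha P_NY(x)\bigr]\;,\qquad
\delta(\alpha)=k(\alpha-r_1)+\alpha-r_2\;.
\]
The hypothesis made there is that $c_N^\alpha\gtrsim N^{\delta(\alpha)}$ when $\delta(\alpha)>0$ and $c_N^\alpha\gtrsim\log N$ when $\delta(\alpha)=0$. Even in the borderline case we use only the first bound, and only for one value $\alpha>r_2$. Note that then $\delta(\alpha)>k\rho>0$.

\begin{thm}\label{thm:general}
In the definitions of $Z$ and $Y$, replace $\scal{\nabla}^m$ and $\scal{\nabla}^{n_i}$, $0\le i\le k$, by Fourier multipliers which preserve real functions and whose symbols are $O(\scal{l}^m)$ and $O(\scal{l}^{n_i})$. If
\begin{equation}\label{e:nondeg}
\limsup_{N\to\infty}N^{-\delta(\alpha)}|c_N^\alpha|>0\qquad\text{for some }\alpha>r_2\;,
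\end{equation}
where $N$ ranges over all positive integers, then Theorem~\ref{thm:main} remains true.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{lem:Y} uses only upper bounds on the symbols, so that lemma still holds. For integers $N\ge K\ge2$, redefine
\[
\Pi_N=N^{-\alpha}\scal{\nabla}^\alpha(P_N-P_{N/K})\;,
\]
and define $X_N$, $W_N$ and $\kappa_N$ accordingly. By stationarity, $\kappa_N$ does not depend on $x$. Let $\tilde X_N$ and $\tilde W_N$ be the fields obtained by omitting $P_{N/K}$, so that $\E[\Wick{\tilde X_N(x)^k}\,\tilde W_N(x)]=N^{-\delta(\alpha)}c_N^\alpha$.

For $r\in\{r_1,r_2\}$ and $R\ge1$ we have $\sum_{|l|\le R}\scal{l}^{2(\alpha-r)-d}\lesssim R^{2(\alpha-r)}$. Hence $\tilde X_N(x)$ and $\tilde W_N(x)$ are bounded in $L^2(\Omega)$, and they differ in that space from $X_N(x)$ and $W_N(x)$ by $O(K^{r_2-\alpha})$. The Wick product is a bounded multilinear map by \eqref{e:Wick}, so
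\[
\bigl|k!\,\kappa_N-N^{-\delta(\alpha)}c_N^\alpha\bigr|\lesssim K^{r_2-\alpha}\;,
\]
uniformly in $N\ge K\ge 2$. By \eqref{e:nondeg}, we can fix $K$ and then choose scales with $N_1\ge K$ and $N_{j+1}\ge KN_j$ along which $\kappa_N$ has a constant sign and stays away from $0$.

This replaces Lemma~\ref{lem:kappa}. The proof of Lemma~\ref{lem:var} and Steps~1--4 apply as before. They only require that $\E|\hat Z(l)|^2\lesssim\scal{l}^{-2r_1-d}$ and that the symbols of the $\Pi_{N_j}$ be real, even, uniformly bounded and supported in the disjoint shells $\Lambda_{N_j}$.
\end{proof}

\section{Applications}\label{sec:app}

We recover the singularity statements of \cite[Sections~4.1 and~4.2]{HKN24}. Both concern the renormalised equation
\begin{equation}\label{e:Phi4}
\partial_tu+\scal{\nabla}^\sigma u+\lambda u^3=\sqrt2\,\eta\;,\qquad\lambda>0\;.
\end{equation}
The constants $\lambda$ and $\sqrt2$ multiply $Z$ and $Y$ by positive numbers, which does not affect the proof. We have $k=3$ and $m=n_0=\dots=n_3=0$, so that
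\[
a_i=-r_1=\frac{d-\sigma}2\;,\qquad \rho=A+\frac{d+\sigma}2=2\sigma-d\;.
\]

\subsection{The \texorpdfstring{$\Phi^4$}{Phi4}-model}
For $d=3$ and $\sigma=2$ we get $r_1=-\frac12$, $r_2=\frac12$ and $\rho=1$. By \cite{Hai14,CC18,MW17}, the solution is global and, for every $t>0$, its remainder $v(t)$ belongs to $\mathcal C^\beta$ for some $\beta>\frac12$. Our proof thus gives the following.

\begin{cor}
The set $B$ of \eqref{e:B} has full measure for the massive free field on $\T^3$. For every $t>0$, it is a null set for the law at time $t$ of the dynamical $\Phi^4_3$-model.
\end{cor}

\subsection{The fractional \texorpdfstring{$\Phi^4$}{Phi4}-model}
In general, Assumption~\ref{ass:param} and $\rho\le\frac d2$ together amount to $\frac d2<\sigma\le\frac{3d}4$. In this range, endpoint included, any solution of \eqref{e:Phi4} which satisfies Assumption~\ref{ass:v} has a law at time $t$ that is singular with respect to the Gaussian measure with covariance $\scal{\nabla}^{-\sigma}$.

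\section{Proofs of lemmas}\label{sec:lemmas}

For $p\in(\Z^d)^k$, we write $\omega_p=\scal{\Sigma p}^\sigma$ and $\nu_p=\sum_{i=1}^k\scal{p_i}^\sigma$. By multilinearity of the Wick product, $Y^N(t)$ is the sum of $y(p)e_{\Sigma p}$ over all $p$ with $\max_i|p_i|\le N$, where
\begin{equation}\label{e:y}
y(p)=\scal{\Sigma p}^{n_0}\int_{-\infty}^te^{-(t-s)\omega_p}\,
\Wick{\prod_{i=1}^k\scal{p_i}^{n_i}\hat Z(s,p_i)}\;ds\;.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
Each $y(p)$ lies in the $k$th homogeneous chaos. By \eqref{e:Wick} and \eqref{e:cov}, it is orthogonal to $y(p')$ unless $p'$ is a permutation of $p$. For finite $S\subset(\Z^d)^k$, the field $Y_S=\sum_{p\in S}y(p)e_{\Sigma p}$ therefore has orthogonal Fourier coefficients, and
\begin{equation}\label{e:YS}
\E|\hat Y_S(l)|^2\le k!\sum_{p\in S,\ \Sigma p=l}\E|y(p)|^2\;.
\end{equation}
The same two identities, together with $\int_0^\infty\!\int_0^\infty e^{-\omega(s+s')-\nu|s-s'|}\,ds\,ds'=\frac1{\omega(\omega+\nu)}$, give
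\begin{equation}\label{e:y2}
\E|y(p)|^2\lesssim\scal{\Sigma p}^{2n_0-\sigma}\,\frac1{\nu_p}\prod_{i=1}^k\scal{p_i}^{2a_i-d}\;.
\end{equation}

We claim that if $b_1,\dots,b_k>0$ have sum $b<d+\sigma$, then
\begin{equation}\label{e:sum}
\sum_{\Sigma p=l}\frac1{\nu_p}\prod_{i=1}^k\scal{p_i}^{b_i-d}\lesssim\scal{l}^{b-d-\sigma}\;.
\end{equation}
Indeed, fix $j\le k$ and $R\in\{1,2,4,\dots\}$, and consider the terms for which $\scal{p_j}=\max_i\scal{p_i}\in[R,2R)$. For these, $\scal{p_j}^{b_j-d}/\nu_p\lesssim R^{b_j-d-\sigma}$. The frequency $p_j$ is determined by the others, and each of the others contributes at most $\sum_{\scal{q}<2R}\scal{q}^{b_i-d}\lesssim R^{b_i}$. These terms thus add up to $O(R^{b-d-\sigma})$. They occur only if $2kR\ge\scal{l}$, and summing the geometric series in $R$ proves \eqref{e:sum}.

By Assumption~\ref{ass:param} we may take $b_i=2a_i$, so that $b=-2A$. Then \eqref{e:y2} and \eqref{e:sum} yield
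\[
\sum_{\Sigma p=l}\E|y(p)|^2\lesssim\scal{l}^{2n_0-2\sigma-2A-d}=\scal{l}^{-2r_2-d}\;.
\]
In view of \eqref{e:YS}, the series defining $Y_S$ converges unconditionally in $L^2(\Omega;H^\gamma)$ for every $S\subset(\Z^d)^k$ and every $\gamma<r_2$, and \eqref{e:YS} remains valid for its sum. Taking $S=(\Z^d)^k$ gives the convergence of $Y^N(t)$ and property~(i).

For (ii), let $Y_{>L}=Y_S$ with $S=\{p:\min_i|p_i|>L\}$. This field is real because $S=-S$, and by \eqref{e:y} it has a $\CT_L$-measurable version. If $p\notin S$, then $|p_j|\le L$ for some $j$, whence $\scal{p_j}^{2a_j}\le\scal{L}^{a_j}\scal{p_j}^{a_j}$. We insert this in \eqref{e:y2} and apply \eqref{e:sum} with $b_j=a_j$ and $b_i=2a_i$ for $i\ne j$. By \eqref{e:YS} for the complement of $S$,
\[
\E\|Y-Y_{>L}\|_{H^{r_2}}^2\lesssim\sum_{j=1}^k\scal{L}^{a_j}\sum_{l\in\Z^d}\scal{l}^{-d-a_j}<\infty\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
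The field $X_N$ is centred, stationary and Gaussian. Hence $\E e^{\ii X_N(x)}=e^{-C_N(0)/2}$ and $\E e^{\ii X_N(x)-\ii X_N(x')}=e^{C_N(x-x')-C_N(0)}$. It follows that $\E\,T_N(Z)=0$ and
\[
\E|T_N(Z)|^2=N^{2\rho}e^{-C_N(0)}\int_{\T^d}\bigl(e^{C_N(x)}-1\bigr)\,dx\;.
\]
By \eqref{e:cov}, the Fourier coefficients of $C_N$ vanish outside $\Lambda_N$ and are $O(N^{-d})$. In particular, $\int C_N\,dx=0$. Moreover $|C_N|\le C_N(0)$, so that $e^{C_N}-1-C_N\le\frac12e^{C_N(0)}C_N^2$. Parseval's identity now gives
\[
\E|T_N(Z)|^2\le\tfrac12N^{2\rho}\sum_{l\in\Lambda_N}|\hat C_N(l)|^2\lesssim N^{2\rho-d}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
We have $W_N(x)=N^{r_2}\sum_{\Sigma p\in\Lambda_N}y(p)e_{\Sigma p}(x)$ in $L^2(\Omega)$. For $s\le t$, \eqref{e:cov} gives
\[
\E\bigl[X_N(x)\hat Z(s,q)\bigr]=c_0N^{r_1}\one_{q\in\Lambda_N}\scal{q}^{-2r_1-d}e^{-(t-s)\scal{q}^\sigma}e_{-q}(x)\;.
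\]
Applying \eqref{e:Wick} to \eqref{e:y} and integrating in $s$, we obtain
\[
\kappa_N=c_0^k\sum_{p_1,\dots,p_k,\,\Sigma p\,\in\Lambda_N}
N^{kr_1+r_2}\,\frac{\scal{\Sigma p}^{n_0}}{\omega_p+\nu_p}\prod_{i=1}^k\scal{p_i}^{a_i-r_1-d}\;.
\]
All the frequencies in this sum are of order $N$. Each term is therefore positive and comparable to $N^{r_2+n_0-\sigma-A-kd}=N^{-kd}$. Since $K\ge2k\sqrt d$, the sum includes every $p$ whose $kd$ coordinates all lie in $(N/K,2N/K]$. There are $(N/K)^{kd}$ such $p$, so $\kappa_N\gtrsim1$.
\end{proof}

\appendix

\section{On the probabilistic tools}\label{app}

We use two theorems of Kolmogorov. The strong law of large numbers states that $\frac1n\sum_{j\le n}\xi_j\to0$ almost surely if the $\xi_j$ are independent and centred with bounded variances. The zero-one law states that, for independent $\sigma$-algebras $\mathcal F_1,\mathcal F_2,\dots$, every event in $\bigcap_L\bigvee_{n\ge L}\mathcal F_n$ has probability $0$ or $1$. In Step~3, $\mathcal F_n$ is generated by the processes $\hat Z(\cdot,l)$ with $n<|l|\le n+1$.

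We also use two identities from \cite[Chapter~3]{Jan97}. For centred, jointly Gaussian variables, $\Wick{f_1\cdots f_k}$ is the orthogonal projection of $f_1\cdots f_k$ onto the $k$th homogeneous Wiener chaos. It is extended to complex variables by multilinearity. Different chaoses are orthogonal, and
\begin{equation}\label{e:Wick}
\E\bigl[\Wick{f_1\cdots f_k}\;\Wick{g_1\cdots g_k}\bigr]=\sum_{\tau}\prod_{i=1}^k\E[f_ig_{\tau(i)}]\;,
\end{equation}
where $\tau$ runs over the permutations of $\{1,\dots,k\}$. For a real centred Gaussian variable $X$, one has $e^{\ii X}=e^{-\E X^2/2}\sum_{n\ge0}\frac{\ii^n}{n!}\Wick{X^n}$ in $L^2(\Omega)$. Hence, for $W$ in the $k$th homogeneous chaos of a Gaussian space containing $X$,
\begin{equation}\label{e:exp}
\E\bigl[e^{\ii X}W\bigr]=\frac{\ii^k}{k!}\,e^{-\E X^2/2}\,\E\bigl[\Wick{X^k}\,W\bigr]\;.
\end{equation}

\end{document}
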